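\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LagRel}{\mathsf{LagRel}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sset}{\mathcal{S}}

\title{The Lagrangian Relations of Resistive Multiports:\\ Universality and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circuits of resistors denote Lagrangian relations, but not every Lagrangian relation comes from a circuit. When circuits are observed through ports, that is, across pairs of terminals, describing the relations which occur is the resistor $n$-port problem of classical network synthesis. It was solved for $n\le 3$ in the 1950s, and a criterion for general $n$ has been sought ever since.

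We show that there is no simple criterion. Deciding whether a positive definite rational matrix is the admittance or impedance matrix of a resistive multiport is complete for the existential theory of the reals, and in particular is NP-hard. Moreover, every compact semialgebraic set is an affine section of the set of realisable matrices. It follows, with no complexity assumption, that any description of the realisable $n\times n$ matrices by polynomial inequalities has degree exponential in $n$. It also follows that realising a rational matrix can require algebraic conductances of arbitrarily large degree.
\end{abstract}

Lagrangian relations give a compositional semantics to linear electrical circuits \cite{BF,BCR}. Comfort and Kissinger \cite{CK} found generators for the whole category $\LagRel_k$ over any field, and expressed wires, resistors, inductors and capacitors in terms of them. They point out that these components reach only part of the category. A graphical calculus can tell us whether two circuits have the same behaviour. An engineer also needs an answer to the converse question: given a behaviour, is there a circuit which has it?

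For resistors observed at individual terminals the answer is short, since the response matrices are exactly the weighted graph Laplacians. However, devices are usually connected through \emph{ports}. A port is a pair of terminals $(a,b)$ at which one sees only the potential difference, and through which equal and opposite currents pass. In the language of \cite{CK} it is a pure Lagrangian relation, namely the doubling of subtraction:
\[
v=\varphi_a-\varphi_b,\qquad i_a=i=-i_b .
\]
If arbitrary pure relations (ideal transformers) are allowed, then every positive semidefinite matrix can be realised. The case of one layer of ports and no transformers is the \emph{resistor $n$-port problem}: which symmetric matrices $Q$ describe the law $i=Qv$ of a network of resistors with $n$ ports? The network may have any number of nodes, and the ports may be attached anywhere.

In Theorem~\ref{thm:hard} we show that this problem is $\ER$-complete. That is, it is exactly as hard as deciding whether a system of polynomial equations has a real solution. In Theorem~\ref{thm:universal} we show that every compact semialgebraic set is an affine section of the set of realisable matrices. The classical necessary conditions compare minors, so they have degree at most $n$. Corollary~\ref{cor:degree} shows that necessary and sufficient conditions must have degree $2^{\Omega(n)}$. Finally, Proposition~\ref{prop:two} locates the onset of hardness when the arrangement of the ports is prescribed. The problem is easy if the ports form one tree, and NP-hard if they form two.

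The proof has three steps. In Section~\ref{sec:force} we add extra ports which force any realisation to connect the remaining ports in prescribed groups. The mean potential of a group cannot be observed. In Section~\ref{sec:float} we show that eliminating it leaves quadratic inequalities and one linear equation on a hidden set of weights. In Section~\ref{sec:arith} we use these weights to do arithmetic.

\paragraph{Related work.}
Cederbaum \cite{Ced} proved that realisable matrices are \emph{paramount}: each principal minor is at least the absolute value of every minor of the same order taken from the same rows. Paramountcy is sufficient for $n\le3$ \cite{Tel,SW}, but not for larger $n$. Networks whose ports form a single tree are well understood \cite{BY}. For more general port arrangements there are partial methods, notably Guillemin's augmentation of the given matrix \cite{Gui} and the study of networks on $n+2$ nodes \cite{RT}. Our Lemma~\ref{lem:weight} is a version of this classical idea. The problem has received renewed attention in the synthesis of mechanical networks; see \cite{CS} for a survey and \cite{CWZC} for three ports. To our knowledge, no hardness or universality result for it was known.

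On the categorical side, Booth, Carette and Comfort \cite{GSA} give a complete presentation of Lagrangian relations, and Cockett, Kalra and Prakash \cite{CKP} characterise those which obey Kirchhoff's current law. Neither result concerns the realisability of a relation by positive resistors seen through ports. Universality theorems for realisation problems go back to Mn\"ev \cite{Mnev}. The idea of building arithmetic from addition and inversion on a bounded interval is taken from Abrahamsen, Adamaszek and Miltzow \cite{AAM}.

\section{Resistive multiports}
\label{sec:ports}

We begin by recalling resistor networks and their behaviours. Everything in this section is standard.

\begin{definition}
A {\bf network} is a finite set $V$ of nodes with conductances $g_{uw}=g_{wu}\ge0$ for distinct $u,w\in V$. We say that a {\bf resistor} joins $u$ and $w$ when $g_{uw}>0$. The {\bf Laplacian} and the {\bf power} of a potential $\varphi\in\R^V$ are
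\[
(\Delta\varphi)(u)=\sum_w g_{uw}\bigl(\varphi(u)-\varphi(w)\bigr),\qquad
E(\varphi)=\varphi^T\Delta\varphi=\sum_{\{u,w\}}g_{uw}\bigl(\varphi(u)-\varphi(w)\bigr)^2 .
\]
\end{definition}

Ideal wires are accounted for by identifying their ends. A symmetric matrix is a Laplacian exactly when its rows sum to zero and its off-diagonal entries are nonpositive.

\begin{lemma}[Kron reduction]
\label{lem:kron}
For $T\subseteq V$, the function $\xi\mapsto\min\{E(\varphi):\varphi|_T=\xi\}$ is the power of a network on $T$. Its conductances lie in the field generated by the original ones. It has a resistor between $u$ and $u'$ if and only if the original network has a path of resistors from $u$ to $u'$ with no interior node in $T$.
\end{lemma}

\begin{proof}
Eliminate the nodes outside $T$ one at a time. An isolated node is simply deleted. Minimising over the potential of any other node $w$ replaces $g_{uu'}$ by $g_{uu'}+g_{uw}g_{wu'}/\sum_z g_{wz}$. The claims follow by induction.
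\end{proof}

\begin{definition}
A {\bf resistive $n$-port} is a network with $n$ ordered pairs of nodes $(a_p,b_p)$, called {\bf ports}. These are the edges of its {\bf port graph}. Let $\partial:\R^V\to\R^n$ be given by $(\partial\varphi)_p=\varphi(a_p)-\varphi(b_p)$. The {\bf behaviour} of the $n$-port is
\[
\{(v,i)\in\R^n\oplus\R^n:\ \partial\varphi=v\text{ and }\Delta\varphi=\partial^Ti\text{ for some }\varphi\}.
\]
The $n$-port {\bf realises} a symmetric matrix $Q$, its {\bf admittance matrix}, if its behaviour is the graph $\{(v,Qv):v\in\R^n\}$.
\end{definition}

The behaviour is a state of $\LagRel_\R$. It is the composite of the graph of $\Delta$ with the pure relation obtained by doubling $\partial$. When $Q$ is invertible, $Q^{-1}$ is the \emph{impedance matrix}. Note that $\partial$ is surjective exactly when the port graph is a forest, where loops and parallel edges count as cycles.

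\begin{lemma}
\label{lem:power}
For a resistive $n$-port and a symmetric matrix $Q$, the following are equivalent:
\begin{enumerate}
\item[(a)] the $n$-port realises $Q$;
\item[(b)] $\partial$ is surjective and $v^TQv=\min\{E(\varphi):\partial\varphi=v\}$ for all $v$;
\item[(c)] there is a matrix $\Phi$ with $\partial\Phi=1_n$ and $\Delta\Phi=\partial^TQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition implies that $\partial$ is surjective, so assume this. A potential $\varphi$ minimises $E$ on its fibre if and only if $\Delta\varphi\in(\ker\partial)^\perp=\operatorname{im}\partial^T$. Minimisers exist, and two minimisers on one fibre have the same $\Delta\varphi$, because $\Delta$ is positive semidefinite. As $\partial^T$ is injective, the behaviour is therefore the graph of some linear map $Q'$. For minimisers $\varphi,\varphi'$ over $v,v'$ we have $v^TQ'v'=\varphi^T\Delta\varphi'$. Hence $Q'$ is symmetric and satisfies the formula in (b). Each of the three conditions now says that $Q'=Q$.
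\end{proof}

By (b), deleting a port has the effect of minimising $v^TQv$ over its voltage.

\section{Forcing the port graph}
\label{sec:force}

A matrix does not tell us which of its ports share a terminal. In this section we enlarge it so that it does. It is convenient to index matrices by terminals rather than by ports.

\begin{definition}
Let $T=T_0\sqcup\dots\sqcup T_k$ be a finite set of terminals, divided into {\bf groups}, and let $\one_a$ be the indicator vector of $T_a$. A {\bf grouped matrix} is a symmetric $T\times T$ matrix $Y$ with $Y\one_a=0$ for all $a$.

A {\bf placement} of $Y$ in a network consists of injections $f_a:T_a\to V$ and signs $\varepsilon_a=\pm1$ such that, for every $\xi\in\R^T$, the following set is nonempty and
\begin{equation}
\label{eq:place}
\xi^TY\xi=\min\bigl\{E(\varphi):\ \varphi\circ f_a-\varepsilon_a\,\xi|_{T_a}\text{ is constant on $T_a$, for each }a\bigr\}.
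\end{equation}
It is {\bf standard} if $V=T$, the $f_a$ are the inclusions and all the signs are $+1$.
\end{definition}

In a general placement, different groups may share nodes and some groups may be reversed. We will exclude both possibilities later, for the matrices that we need.

\begin{definition}
\label{def:Q}
A grouped matrix $Y$ is {\bf rooted} if every group has at least three elements and a chosen root $r_a$, such that the graph on $T_a\setminus\{r_a\}$ whose edges are the pairs with $Y_{tt'}\ne0$ is connected.

In each group choose two non-root terminals $t_1,t_2$. The {\bf probes} of the group are the pair $(t_1,t_2)$, together with $(t,t_1)$ and $(t,t_2)$ for every other non-root $t$ in the group. Let $Q_Y$ be the symmetric matrix of the quadratic form
\[
(v,y)\ \longmapsto\ v^TYv+\sum_{\text{probes }(t,t')}\bigl(y_{tt'}-v_t+v_{t'}\bigr)^2 .
\]
Here there is one variable $v_t$ for each non-root terminal, and $v$ is taken to be zero on the roots.
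\end{definition}

The order of $Q_Y$ is less than $3|T|$. We call the ports indexed by non-root terminals the \emph{main ports}.

\begin{theorem}
\label{thm:force}
Let $Y$ be a rooted grouped matrix.
\begin{enumerate}
\item If $Y$ has a standard placement in a connected network, then $Q_Y$ is positive definite and realisable. The port graph can be taken to have $k+1$ components, and to depend only on the groups, roots and probes.
\item If a multiport realises $Q_Y$, then $Y$ has a placement in its network.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For each non-root $t\in T_a$, take the port $(t,r_a)$. For each probe $(t,t')$, add a node $z$, a unit resistor from $z$ to $t$, and the port $(z,t')$. The port graph is a forest with $k+1$ components. The new resistor dissipates $(y_{tt'}-v_t+v_{t'})^2$, so Lemma~\ref{lem:power}(b) holds with $Q_Y$. Since the network is connected, the power vanishes only on constant potentials, and so $Q_Y$ is positive definite.

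(2) The port graph is a forest. Minimising over $y$ gives
\begin{equation}
\label{eq:main}
v^TYv=\min\{E(\varphi):\ \varphi(a_t)-\varphi(b_t)=v_t\text{ for all main ports }t\}.
\end{equation}
We claim that for each probe $(t,t')$, either $a_t=a_{t'}$ or $b_t=b_{t'}$. Suppose not.

Put voltage $1$ on the port $(\alpha,\beta)$ of this probe and voltage $0$ on every other port. The corresponding column of $Q_Y$ shows that the current is $1$ at the probe, $-1$ at $t$, $1$ at $t'$ and $0$ elsewhere. Write $(p,q)=(b_t,a_t)$ and $(p',q')=(a_{t'},b_{t'})$. We obtain a potential $\varphi$ with
\[
\Delta\varphi=(\delta_\alpha-\delta_\beta)+(\delta_p-\delta_q)+(\delta_{p'}-\delta_{q'}),
\]
\[
\varphi(\alpha)=1,\qquad\varphi(\beta)=0,\qquad\varphi(p)=\varphi(q)=:\theta,\qquad\varphi(p')=\varphi(q')=:\theta'.
\]
By our supposition, and because the port graph has no loops, $\{p,p'\}$ is disjoint from $\{q,q'\}$. The total current in the resistors which cross the level $\tau$ is
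\[
F(\tau):=\sum_{\varphi(u)\ge\tau>\varphi(w)}g_{uw}\bigl(\varphi(u)-\varphi(w)\bigr)
=\sum_{\varphi(u)\ge\tau}(\Delta\varphi)(u)
=\begin{cases}1&0<\tau\le1,\\0&\text{otherwise.}\end{cases}
\]
Every crossing resistor makes a positive contribution to the first sum. If $\varphi(u)=\tau$, then the crossing resistors at $u$ contribute at least $(\Delta\varphi)(u)$.

Suppose that $\theta=\theta'$, and sum $\Delta\varphi$ over the set $\{p,p'\}$. If $\beta$ is not in this set, we get $F(\theta)\ge2$. If it is, we get $F(0)\ge1$. Both are false. So $\theta\neq\theta'$, and by symmetry we may assume $\theta>\theta'$.

If $p=\beta$, then $\theta'<0$ and $p'\ne\beta$, so $F(\theta')\ge(\Delta\varphi)(p')\ge1$, which is false. Hence $p\ne\beta$ and $(\Delta\varphi)(p)\ge1\ge F(\theta)$. The resistors at $p$ therefore account for all of $F(\theta)$. In other words, every resistor between $H=\{u:\varphi(u)\ge\theta\}$ and its complement is attached to $p$.

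Each main port has voltage zero under $\varphi$, so it lies entirely inside $H$ or entirely outside. The network is the union of two networks which meet only at $p$, and the potentials on each can be shifted by a constant without changing its power or its port voltages. So the minimum in \eqref{eq:main} is a function of the main ports inside $H$ plus a function of those outside. Thus $Y$ has no nonzero entry between these two sets of ports. They separate $t$ from $t'$, contradicting the assumption that $Y$ is rooted. This proves the claim.

Now fix a group $T_a$. The ports $t_1$ and $t_2$ meet in a node $c$. Any other main port of the group meets both of them, so it also contains $c$, as the port graph is a forest. Two edges of a forest share at most one node. By the claim, either $c=b_t$ for all main ports $t$ of the group, or $c=a_t$ for all of them. Send $r_a$ to $c$ and $t$ to the other end of its port. Take $\varepsilon_a=1$ in the first case and $\varepsilon_a=-1$ in the second. This map $f_a$ is injective, and since $Y\one_a=0$ for all $a$, equation \eqref{eq:main} becomes \eqref{eq:place}.
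\end{proof}

\section{Floating groups}
\label{sec:float}

From now on we call $T_0$ the \emph{centre} and $T_1,\dots,T_k$ the \emph{leaves}. We consider only grouped matrices whose entries between distinct leaves are zero.

\begin{definition}
A {\bf weighting} of such a matrix $Y$ consists of numbers $\rho^b_u\ge0$, for $u\in T_0$ and $1\le b\le k$, and $\sigma_j\ge0$, for $j\in T\setminus T_0$, such that
\begin{align}
\textstyle\sum_{u\in T_0}\rho^b_u&=\textstyle\sum_{j\in T_b}\sigma_j>0&&\text{for each leaf }T_b,\tag{W1}\\
\textstyle\sum_b\rho^b_u\rho^b_{u'}&\le-Y_{uu'}&&\text{for distinct }u,u'\in T_0,\tag{W2}\\
\sigma_j\sigma_l&\le-Y_{jl}&&\text{for distinct }j,l\in T_b,\tag{W3}\\
\rho^b_u\sigma_j&\ge Y_{uj}&&\text{for }u\in T_0,\ j\in T_b.\tag{W4}
\end{align}
\end{definition}

\begin{lemma}
\label{lem:weight}
\leavevmode
\begin{enumerate}
\item Suppose that $Y$ has a standard placement in which no resistor joins distinct leaves, and some resistor joins each leaf to the centre. Then $Y$ has a weighting in which, for each $b$, the numbers $\rho^b_u$ are proportional to $\sum_{j\in T_b}g_{uj}$.
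\item Every weighting of $Y$ gives a standard placement with $g_{uj}=\rho^b_u\sigma_j-Y_{uj}$ for $u\in T_0$ and $j\in T_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G_b=\one_b^T\Delta\one_b>0$ be the total conductance from $T_b$ to the centre. In \eqref{eq:place} we may take $\varphi=\xi+\sum_{b\ge1}m_b\one_b$. Since no resistor joins distinct leaves,
\[
E(\varphi)=E(\xi)+\sum_{b\ge1}\bigl(2m_b\,\one_b^T\Delta\xi+G_bm_b^2\bigr).
\]
Minimising over the $m_b$ gives
\begin{equation}
\label{eq:schur}
Y=\Delta-\sum_{b\ge1}w_bw_b^T,\qquad w_b=\Delta\one_b/\sqrt{G_b}.
\end{equation}
The vector $w_b$ has entries $-\rho^b_u:=-\sum_{j\in T_b}g_{uj}/\sqrt{G_b}$ on the centre, entries $\sigma_j:=\sum_{u\in T_0}g_{uj}/\sqrt{G_b}$ on $T_b$, and zeros elsewhere. Both sums in (W1) equal $\sqrt{G_b}$. Conditions (W2)--(W4) say that the off-diagonal entries of $\Delta=Y+\sum_bw_bw_b^T$ are nonpositive.

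(2) Form the vectors $w_b$ from the weighting in the same way, and put $\Delta=Y+\sum_bw_bw_b^T$. Its rows sum to zero by (W1). Its off-diagonal entries are nonpositive by (W2)--(W4), and they vanish between distinct leaves. So $\Delta$ is a Laplacian with the stated conductances. Writing $s_b=\sum_{j\in T_b}\sigma_j>0$, we have $\Delta\one_b=s_bw_b$ and $G_b=s_b^2$. The computation leading to \eqref{eq:schur} therefore returns $Y$.
\end{proof}

\section{Arithmetic with resistors}
\label{sec:arith}

The upper bounds (W2) and (W3) can be played against the lower bounds (W4) to produce equations. We use this to encode systems of the following kind.

\begin{definition}
A {\bf block system} $\B$ has positive real unknowns, partitioned into nonempty blocks $X_1,\dots,X_k$, and the following constraints:
\begin{enumerate}
\item[(B1)] for each block, one equation $\sum_{x\in X_b}x=c_b$, where $c_b>0$;
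\item[(B2)] for some pairs of distinct unknowns $x,x'$ in a common block, either an equation $xx'=1$ or an inequality $xx'\le e$, where $e>0$;
\item[(B3)] a finite family of inequalities $\sum_{x\in I}\alpha_{I,x}\,x\le d_I$, where $\alpha_{I,x}>0$, and $I$ is nonempty and contains at most one unknown from each block.
\end{enumerate}
It is {\bf $R$-bounded} if it either has no solution or has one with all unknowns in $[1/R,R]$.
\end{definition}

Different inequalities in (B3) may involve the same unknowns, and we regard $I$ as naming the inequality. Fix an $R$-bounded block system $\B$. We construct a grouped matrix $Y_\B$ with one leaf for each block.

\paragraph{Terminals.}
The elements of the leaf $T_b$ are called \emph{slots}. There are three \emph{anchors} $1_b,2_b,3_b$. For each $x\in X_b$ there are two slots $x^+,x^-$, and one slot $(I,x)$ for each inequality $I$ containing $x$. Each slot $j$ is assigned a terminal $u(j)$ of the centre, two constants $\lambda_j,\mu_j>0$ and a monomial $m_j$:
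\[
\begin{array}{c|cccc}
j&u(j)&\lambda_j&\mu_j&m_j\\\hline
1_b,\ 2_b&\text{private}&1&2&1\\
3_b&o&1&2&1\\
x^+&\text{private}&1+3/c_b&\eta&x\\
(I,x)&u_I&\alpha_{I,x}&\eta&x\\
x^-&\text{private}&(1+n_x)\,\eta&1+\alpha_x&1/x
\end{array}
\]
Here $n_x$ is the number of inequalities (B3) containing $x$, and $\alpha_x=\sum_I\alpha_{I,x}$. A \emph{private} terminal is a new terminal used by that slot alone. The centre consists of the private terminals, one terminal $u_I$ for each inequality, and a single terminal $o$. The map $j\mapsto u(j)$ is injective on each leaf. We write $p_b=u(1_b)$.

Choose $\eta>0$ so small that, in each leaf, the sum of $\lambda_j\mu_j$ over the non-anchors is at most $1$. The constants are arranged so that, identically in the unknowns,
\begin{equation}
\label{eq:balance}
\sum_{j\in T_b}\Bigl(\lambda_jm_j-\frac{\mu_j}{m_j}\Bigr)=\frac3{c_b}\Bigl(\sum_{x\in X_b}x-c_b\Bigr).
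\end{equation}
Indeed, the anchors contribute $-3$, and the slots of $x$ contribute $3x/c_b$.

\paragraph{Links.}
The following pairs of slots are called \emph{links}: any two anchors of a leaf; the pairs $\{x^-,x^+\}$ and $\{x^-,(I,x)\}$; and $\{x^+,x'^+\}$ for each equation $xx'=1$. Every slot is in a link, and every link contains a slot with a private terminal. At any solution of $\B$, we have $m_jm_l=1$ for each link $\{j,l\}$.

\paragraph{Entries.}
Put $M=kR^2\max_j\max(\lambda_j,\mu_j)^2$. For distinct $u,u'$ in the centre, set
\[
-Y_{uu'}=\begin{cases}
\lambda_j\lambda_l&\text{if }\{u,u'\}=\{u(j),u(l)\}\text{ for a link }\{j,l\},\\
\lambda_{x^+}\lambda_{x'^+}\,e&\text{if }\{u,u'\}=\{u(x^+),u(x'^+)\}\text{ for an inequality }xx'\le e,\\
d_I&\text{if }\{u,u'\}=\{o,u_I\},\\
0&\text{if no leaf has slots assigned to both $u$ and $u'$},\\
M&\text{otherwise.}
\end{cases}
\]
For distinct slots $j,l$ in one leaf, set $-Y_{jl}=\mu_j\mu_l$ if they form a link, and $-Y_{jl}=M$ otherwise. Entries between distinct leaves are zero.

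For the entries between the centre and $T_b$, define the $T_b\times T_b$ matrix
\[
C^b=\begin{pmatrix}-4&2&2\\2&-4&2\\2&2&-4\end{pmatrix}
+\sum_{j\text{ not an anchor}}\lambda_j\mu_j\,(\delta_j-\delta_{1_b})(\delta_j-\delta_{1_b})^T ,
\]
where the first summand is supported on the anchors. Set $Y_{u(j),l}=C^b_{jl}$ for $j,l\in T_b$, and $Y_{ul}=0$ for $l\in T_b$ and $u\notin u(T_b)$. The rows and columns of $C^b$ sum to zero. Its only positive entries are
\begin{equation}
\label{eq:positive}
C^b_{jl}=2\ \text{ for distinct anchors }j,l,\qquad C^b_{jj}=\lambda_j\mu_j\ \text{ for non-anchors }j.
\end{equation}
Its diagonal entries at the anchors are at most $-3$.

Finally, choose the diagonal of $Y$ so that each row sums to zero within its own group. The result is a grouped matrix $Y=Y_\B$.

This matrix is rooted, whatever the values of the $d_I$. In a leaf all the off-diagonal entries are nonzero, so any root will do. In the centre take $u(2_1)$ as the root. Every terminal is assigned to a slot of some leaf $T_b$, and then it equals $p_b$ or has a nonzero entry with $p_b$. In particular, $o$ has a nonzero entry with every $p_b$.

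\begin{lemma}
\label{lem:solve}
If $\B$ has a solution, then $Y_\B$ has a standard placement in a connected network. Conversely, every weighting of $Y_\B$ gives a solution of $\B$, in which $x=\rho^b_{u(x^+)}/(\lambda_{x^+}\rho^b_{p_b})$ for $x\in X_b$.
\end{lemma}

\begin{proof}
Take a solution in $[1/R,R]$. For $j\in T_b$ put $\rho^b_{u(j)}=\lambda_jm_j$ and $\sigma_j=\mu_j/m_j$, and let all the other $\rho^b_u$ be zero. Then (W1) follows from \eqref{eq:balance}, and (W4) from \eqref{eq:positive}. Conditions (W2) and (W3) hold with equality on links, where only one leaf contributes because one terminal is private. On the pairs which encode inequalities, (W2) is the corresponding inequality of $\B$. The remaining cases hold by the choice of $M$, or because the sum in (W2) is zero.

Lemma~\ref{lem:weight}(2) now gives a standard placement. In it, a resistor joins $u(j)$ to $l$ whenever $j,l\in T_b$ and $C^b_{jl}\le0$. This includes the case where exactly one of $j,l$ is an anchor, and the case where $j=l$ is an anchor. So $T_b\cup u(T_b)$ is connected. These sets cover $T$ and all contain $o$, so the network is connected.

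Conversely, take a weighting. Fix $b$ and abbreviate $\rho_j=\rho^b_{u(j)}$ for $j\in T_b$. For distinct anchors $j,l$ we have
\[
\rho_j\sigma_l\ge2,\qquad\rho_l\sigma_j\ge2,\qquad\rho_j\rho_l\le1,\qquad\sigma_j\sigma_l\le4 .
\]
The product of the first two left-hand sides equals the product of the last two, so all four are equalities. Since this holds for all three pairs, $\rho_j=1$ and $\sigma_j=2$ for every anchor $j$.

Together with \eqref{eq:positive}, this shows that $\rho_j\sigma_j\ge\lambda_j\mu_j$ for every slot. For a link $\{j,l\}$ we obtain
\[
\lambda_j\mu_j\cdot\lambda_l\mu_l\ \le\ \rho_j\sigma_j\cdot\rho_l\sigma_l\ =\ \rho_j\rho_l\cdot\sigma_j\sigma_l\ \le\ \lambda_j\lambda_l\cdot\mu_j\mu_l .
\]
So equality holds throughout. This gives $\rho_j\sigma_j=\lambda_j\mu_j$ for every slot, and $\rho_j\rho_l=\lambda_j\lambda_l$ for every link. Define $x=\rho_{x^+}/\lambda_{x^+}>0$. The links show that $\rho_j=\lambda_jm_j$ and $\sigma_j=\mu_j/m_j$ for all $j\in T_b$, and that the equations in (B2) hold.

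If $u\notin u(T_b)$, then $Y_{up_b}=0$. As $\rho^b_{p_b}=1$, condition (W2) forces $\rho^b_u=0$. Hence (W1) and \eqref{eq:balance} give (B1). The inequalities in (B2) follow from (W2). Finally, $\rho^b_o=1$ for every $b$, so (W2) for the pair $\{o,u_I\}$ is the inequality $I$ of (B3).
\end{proof}

It remains to show that nothing is gained from extra nodes, shared nodes or reversed groups.

\begin{lemma}
\label{lem:rigid}
If $Y_\B$ has a placement in a network, then it has a weighting in which the ratios $\rho^b_u/\rho^b_{p_b}$ lie in the field generated by the conductances of that network.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $-\varphi$ if necessary, assume that $\varepsilon_0=1$. Let $Y'$ be $Y_\B$ with the entries between $T_0$ and $T_b$ multiplied by $\varepsilon_b$. The same maps $f_a$, with all signs positive, form a placement of $Y'$.

\emph{No leaf shares a node with the centre.} Suppose that $f_0(u_0)=f_b(j_0)$. The $3\times3$ anchor block of $\varepsilon_bC^b$ has either a positive diagonal or positive off-diagonal entries. In either case it still has a positive entry after any one row and any one column are deleted. So there are $u\in T_0\setminus\{u_0\}$ and $j\in T_b\setminus\{j_0\}$ with $Y'_{uj}>0$.

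Take $\xi=\alpha\delta_u+\beta\delta_j$ in \eqref{eq:place}, and normalise $\varphi$ to vanish at the shared node. The constraints say that $\varphi$ is $\alpha$ at $f_0(u)$, is $\beta$ at $f_b(j)$, is zero at the images of the other terminals of $T_0\cup T_b$, and is constant on each other leaf. Merge the nodes prescribed to be zero, and merge the image of each other leaf. The constraints can be met for all $\alpha,\beta$, so the three nodes carrying $\alpha$, $\beta$ and $0$ remain distinct. Kron reduction to these nodes gives
\[
\xi^TY'\xi=g_1\alpha^2+g_2\beta^2+g_3(\alpha-\beta)^2\qquad\text{with }g_3\ge0 .
\]
Hence $Y'_{uj}=-g_3\le0$, a contradiction.

\emph{The centre separates the leaves.} Divide $V\setminus f_0(T_0)$ into \emph{pieces}: the classes of the equivalence relation generated by being joined by a resistor and by lying in the image of a common leaf. Normalise $\varphi\circ f_0=\xi|_{T_0}$. The minimum in \eqref{eq:place} is then the power dissipated within the centre, plus one independent minimum for each piece.

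Some resistor joins $f_0(p_b)$ to the piece containing $f_b(T_b)$. Otherwise no summand would depend on both $\xi(p_b)$ and $\xi(2_b)$, whereas $Y'_{p_b,2_b}=\pm2$. Now the restriction of $Y'$ to the centre is obtained by merging each leaf to a point and Kron reducing to $f_0(T_0)$. If two leaves $T_b,T_{b'}$ lay in one piece, Lemma~\ref{lem:kron} would give $Y'_{p_bp_{b'}}<0$. But this entry is zero. So distinct leaves lie in distinct pieces.

In particular, the images of all the groups are disjoint. Kron reduce the original network to their union. This gives a standard placement of $Y'$ with no resistor between distinct leaves. Each leaf is joined to the centre, since $Y'_{p_b,2_b}\ne0$. By Lemma~\ref{lem:weight}(1), $Y'$ has a weighting.

\emph{No leaf is reversed.} If $\varepsilon_b=-1$, then (W4) for $Y'$ gives $\rho^b_{u(j)}\sigma_j\ge3$ for each anchor $j$ of $T_b$. Multiplying this for two anchors and using (W2) and (W3) gives $9\le1\cdot4$, which is false. Hence $Y'=Y_\B$.

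We have $\rho^b_{p_b}>0$ by (W4). The statement about the ratios follows from Lemmas~\ref{lem:kron} and~\ref{lem:weight}(1).
\end{proof}

Write $Q_\B$ for the matrix $Q_Y$ of Definition~\ref{def:Q} with $Y=Y_\B$. Combining Theorem~\ref{thm:force} with the last two lemmas, we obtain:

\begin{theorem}
\label{thm:encode}
Let $\B$ be an $R$-bounded block system with $k$ blocks. Then $Q_\B$ is realisable if and only if $\B$ has a solution. In that case $Q_\B$ is positive definite, and it has a realisation whose port graph is a prescribed forest with $k+1$ components. The conductances of any realisation, together with the numbers $c_b$, generate a field containing a solution of $\B$.
\end{theorem}

Three further properties are immediate from the construction. The order of $Q_\B$ is linear in the number of unknowns plus the number of terms in (B3). The matrix is an affine function of the bounds $d_I$. If $\B$ and $R$ are rational, then $Q_\B$ is rational and can be computed in polynomial time.

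\section{Hardness and universality}
\label{sec:main}

We now pass from block systems to arbitrary real algebraic constraints.

\begin{definition}
A {\bf box system} has unknowns in $[1/2,2]$. Its constraints are equations $zz'=1$ and linear inequalities $\sum_z\alpha_zz\le\beta$, each with at least one nonzero coefficient.
\end{definition}

Linear equations are allowed, as pairs of inequalities.

\begin{lemma}
\label{lem:box}
Every box system can be extended to a $3$-bounded block system of linear size, whose solutions restrict bijectively to those of the box system. The right-hand sides $\beta$ affect only the bounds $d_I$, and do so affinely. Rational systems are converted to rational systems in polynomial time.
\end{lemma}

\begin{proof}
For each unknown $z$, take a block $\{z,\bar z\}$ with $z+\bar z=3$, and impose $z\le2$ and $\bar z\le5/2$. In each linear inequality, substitute $3-\bar z$ for $z$ wherever $z$ has a negative coefficient. This puts the inequality in the form (B3).

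For each equation $zz'=1$, take a new block $\{h,\bar h,h',\bar h'\}$ with sum $6$, and impose
\[
hh'=1,\qquad h+\bar z\le3,\qquad\bar h+z\le3,\qquad h'+\bar z'\le3,\qquad\bar h'+z'\le3 .
\]
The four left-hand sides of the inequalities add up to $12$, so all four are equalities. Thus $h=z$, $h'=z'$, $\bar h=\bar z$ and $\bar h'=\bar z'$, and the new block expresses exactly that $zz'=1$. In any solution all the unknowns lie in $[1/2,5/2]$.
\end{proof}

Recall that $\ER$ is the class of problems which reduce in polynomial time to deciding existential sentences about the ordered field $\R$. It contains NP and is contained in PSPACE \cite{Canny}. We use the following result.

\begin{theorem}[\cite{AAM}]
\label{thm:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all unknowns in $[1/2,2]$.
\end{theorem}

\begin{theorem}
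\label{thm:hard}
It is $\ER$-complete to decide whether a positive definite symmetric rational matrix is the admittance matrix of a resistive multiport. The same holds for impedance matrices.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:kron} and~\ref{lem:power}(b), a realisable $n\times n$ matrix has a realisation on $2n$ nodes, some of which may be isolated. Write $\partial$ as the difference of two unknown $0/1$ matrices with a single $1$ in each row. Then Lemma~\ref{lem:power}(c) is a system of polynomial size in these matrices, the conductances $g_{uw}\ge0$ and $\Phi$. So the problem is in $\ER$.

The systems in Theorem~\ref{thm:inv} are box systems. Convert such a system to a block system $\B$ by Lemma~\ref{lem:box}, and compute $Q_\B$. By Theorem~\ref{thm:encode}, it is realisable exactly when the system has a solution. If $Q_\B$ is positive definite, output it. If not, the system has no solution, and we output $\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$, which is positive definite but not paramount, and so is not realisable \cite{Ced}. For impedance matrices, invert the output.
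\end{proof}

In particular, realisability has no polynomial-time test unless $\mathrm{P}=\ER$, and it has no polynomial-size certificates unless $\mathrm{NP}=\ER$. The remaining results on general multiports need no such hypotheses.

\begin{theorem}[Universality]
\label{thm:universal}
For every compact semialgebraic set $\Sset\subset\R^d$ there is an affine map $s\mapsto Q(s)$ from $\R^d$ to symmetric matrices such that
\[
Q(s)\text{ is realisable}\iff s\in\Sset .
\]
Moreover, $Q(s)$ is positive definite for all $s\in\Sset$.
\end{theorem}

\begin{proof}
Every closed semialgebraic set is a finite union of sets defined by finitely many weak polynomial inequalities \cite[Thm.\ 2.7.2]{RAG}. Write $\Sset=\bigcup_i\bigcap_j\{p_{ij}\ge0\}$ and put
\[
P(s,y)=\prod_i\sum_j\bigl(p_{ij}(s)-y_{ij}^2\bigr)^2 .
\]
Then $s\in\Sset$ if and only if $P(s,y)=0$ for some $y$. Since $\Sset$ is compact, such a $y$ can always be chosen in a fixed bounded set.

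Evaluate $P$ by a sequence of affine operations and squarings, using $4ab=(a+b)^2-(a-b)^2$ for products. Let $K$ bound the absolute values of all inputs and intermediate values, for $s\in\Sset$ and $y$ in the bounded set. Represent each value $w$ by an unknown $z_w=1+w/(2K)$, which then lies in $[1/2,3/2]$. Affine operations become linear equations.

For a squaring $w'=w^2$, introduce five unknowns subject to
\[
z_1=2-z_w,\qquad z_2z_w=1,\qquad z_3z_1=1,\qquad 2z_4=z_2+z_3,\qquad z_5z_4=1 .
\]
With $t=z_w-1$, these equations say that
\[
z_1=1-t,\qquad z_2=\frac1{1+t},\qquad z_3=\frac1{1-t},\qquad z_4=\frac1{1-t^2},\qquad z_5=1-t^2 .
\]
All five lie in $[1/2,2]$ when $|t|\le1/2$. The equation $w'=w^2$ becomes the linear equation $2K(z_{w'}-1)=4K^2(1-z_5)$.

Finally, add linear equations which set the inputs to $s$ and the output to $0$. We obtain a box system which has a solution exactly when $s\in\Sset$, and in which $s$ occurs only in the right-hand sides. Apply Lemma~\ref{lem:box} and Theorem~\ref{thm:encode}.
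\end{proof}

\begin{corollary}
\label{cor:degree}
There is a constant $c>0$ with the following property. For all sufficiently large $n$, every finite Boolean combination of real polynomial inequalities in the matrix entries which decides the realisability of positive definite $n\times n$ matrices uses a polynomial of degree at least $2^{cn}$.
\end{corollary}

\begin{proof}
Consider the arc $\Sset=\{(s_1,s_1^{2^m}):0\le s_1\le1\}$. It is described by the bounds on $s_1$ and by $m$ successive squarings, with all values in $[0,1]$. The squaring construction above gives a box system with $O(m)$ constraints, each with boundedly many terms. So there is a family $Q(s)$ as in Theorem~\ref{thm:universal} of order at most $Cm$, for an absolute constant $C$.

Take $m=\lfloor n/C\rfloor$, and pad $Q(s)$ with an identity block to order $n$. This does not affect realisability: the extra ports can be realised by separate unit resistors, and conversely they can be deleted.

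Restrict the polynomials in the description to the plane of parameters $s$, and consider those which do not become identically zero. Suppose that none of them vanishes at some point of $\Sset$. Near that point all the signs are constant and $Q(s)$ is positive definite, so $\Sset$ contains an open set, which is false. Hence one of these polynomials vanishes at infinitely many points of $\Sset$. It is then a nonzero multiple of $s_2-s_1^{2^m}$, so its degree is at least $2^m$.
\end{proof}

\begin{corollary}
For every real algebraic number $\gamma$ there is a realisable, positive definite, rational matrix such that the conductances of each of its realisations generate a field containing $\gamma$.
\end{corollary}

\begin{proof}
Describe $\gamma$ as the only zero of an integer polynomial in an interval with rational endpoints. The construction in Theorem~\ref{thm:universal}, with rational $K$ and no parameters, gives a solvable rational box system in which one unknown must equal $1+\gamma/(2K)$. Apply Lemma~\ref{lem:box} and the last sentence of Theorem~\ref{thm:encode}.
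\end{proof}

\begin{remark}
Inductors and capacitors do not help to realise a constant matrix $Q$. Over the field of rational functions in the frequency variable, a realisation satisfies the identities of Lemma~\ref{lem:power}(c). Evaluate them at a positive real frequency which is not a pole of $\Phi$. Every component then becomes a positive conductance, so $Q$ is realised by resistors alone.
\end{remark}

\subsection{Prescribed port graphs}

Much of the classical theory fixes the port graph in advance. If it is a tree, then the port voltages determine the potentials on its nodes up to a constant. So $Q$ is realisable with this port graph exactly when $\partial^TQ\partial$ is a Laplacian, which is easy to check. The next case, of networks on $n+2$ nodes, is already intractable.

\begin{proposition}
\label{prop:two}
Given a symmetric rational matrix $Q$ and a forest with two components, it is NP-hard to decide whether $Q$ has a realisation with that forest as its port graph.
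\end{proposition}

\begin{proof}
We reduce from the independent set problem. Given a graph on $m$ vertices and an integer $1\le h\le m$, put $\delta=1/(2m)$. Take the system with the single block $\{x_1,\dots,x_m\}$ and constraints
\[
\sum_ix_i=h,\qquad x_i\le1\ \text{ for all }i,\qquad x_ix_j\le\delta^2\ \text{ for all edges }ij .
\]
In a solution, the vertices with $x_i>\delta$ form an independent set. Its size is at least $h-m\delta=h-1/2$, and hence at least $h$. Conversely, given an independent set of size $h$, put $x_i=1-(m-h)\delta^2/h$ on the set and $x_i=\delta^2$ elsewhere. This is a solution in $[\delta^2,1]$. So the system is $4m^2$-bounded, and Theorem~\ref{thm:encode} applies with $k=1$.
\end{proof}

\section{Further work}

Our results rule out a tractable criterion for all $n$ at once, but they do not supply explicit conditions for any particular $n\ge4$. The case $n=4$ may still have a pleasant answer. Quantifier elimination \cite{BPR} applied to Lemma~\ref{lem:power}(c) gives a description of degree $2^{O(n^2)}$, which leaves a gap with Corollary~\ref{cor:degree}. We also do not know whether the problem is $\ER$-complete when the port graph has a bounded number of components.

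The reduction makes essential use of inequalities which hold with equality, so it concerns exact realisation. We have not shown that it is hard to realise a matrix to within a given tolerance. A quantitative form of Theorem~\ref{thm:force} would be the first step towards such a result.

Finally, the difficulty comes from composing an easily described class of Lagrangian relations with a single layer of pure ones, and it disappears when all pure relations are available. It would be interesting to know which intermediate families of ideal transformers make realisability tractable.

\end{document}
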